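\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\BP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Reducible fibres and a uniform Bertini--Noether theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a function field over an algebraically closed field $k$ of characteristic zero, and let $f\in K[u,z]$ be separable in $z$. We prove that $f(c,z)$ has the generic factorization type for all but at most $44\gamma^2D^2e$ constants $c\in k$. Here $D$ and $e$ are the degrees of $f$ in $z$ and $u$, and $\gamma$ is the degree of irrationality of $K$. The bound is independent of the height of the coefficients. For several parameters, the degree of the exceptional locus is bounded in the same uniform way. We give applications to pencils of hypersurfaces and to rational points on curves.
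\end{abstract}

\tableofcontents

\section{Introduction}

When the general member of an algebraic family of polynomials is irreducible, the reducible members lie over a proper closed subset of the parameter space. This is the theorem of Bertini and Noether. The problem of estimating the size of that subset goes back to Poincar\'e, and the basic modern estimate is due to Ruppert.

\begin{thm}[\cite{ru}]
A pencil of complex plane curves of degree $d$ with irreducible general member has at most $d^2-1$ reducible members.
\end{thm}

Stein \cite{st}, Lorenzini \cite{lo} and Vistoli \cite{vi} bounded the total number of components, and Bus\'e and Ch\`eze \cite{bc} took the Newton polygon into account. These bounds grow with the degree in each variable.

There is an arithmetic reason to want more. Regard a polynomial in $x,u,z$ as a polynomial in $u,z$ over $K=k(x)$. Specializing $u$ to a constant is then the analogue of specializing it to a small integer in Hilbert's irreducibility theorem, and the degree in $x$ is the \emph{height}. The classical effective forms of Hilbert's theorem also depend on the height \cite{sz,dw}. This leads to the following uniformity problem.

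\begin{quest}\label{q}
Let $K$ be a function field over $k$, and let $f\in K[u,z]$ be such that $f(c,z)$ is irreducible over $K$ for general $c\in k$. Is the number of exceptional $c$ bounded in terms of $K$ and the degrees of $f$, independently of the coefficients of $f$?
\end{quest}

For $f=z^2-P(u)$ with $P$ quadratic, this is the function field form of B\"uchi's problem, solved by Vojta \cite{vo}. Pasten \cite{pa} treated higher powers and polynomials $P$ of higher degree; see also the survey \cite{ppv}. In those cases an exceptional value makes $P(c)$ a power, which forces ramification at all its zeros. No such local condition is available for a general $f$. To our knowledge the question has been open even for pencils over $k(x)$.

We answer Question \ref{q} affirmatively. The \emph{type} of a separable polynomial is the list of the degrees of its irreducible factors. We write $\gamma$ for the least degree of $K$ over a purely transcendental extension of $k$; for a curve this is the gonality. We put
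$$B(\gamma,D,e)=44\gamma^2D^2e .$$

\begin{thm}[see Theorem \ref{main}]\label{imain}
Let $f\in K[u,z]$ be separable of degree $D$ in $z$, and of degree at most $e$ in $u$, where $D,e\ge1$. For all but at most $B(\gamma,D,e)$ constants $c\in k$, the polynomial $f(c,z)$ is separable of degree $D$, and its type over $K$ is the type of $f$ over $K\cdot\overline{k(u)}$.
\end{thm}

For pencils, this gives a quadratic bound in which only one partial degree appears.

\begin{thm}[see Corollary \ref{pencil}]\label{ipencil}
Let $p,q\in k[x_1,\dots,x_n,z]$ have degree at most $D$ in $z$, and suppose that $p-cq$ is irreducible for general $c\in k$. Then there are at most $44D^2$ values of $c$ for which $p-cq$ is a product of two polynomials that both involve $z$.
\end{thm}

With several parameters the exceptional locus may have components of any codimension. We bound all of them, including the isolated points.

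\begin{thm}[see Theorem \ref{several}]\label{iseveral}
Let $f\in K[u_1,\dots,u_s,z]$ be separable of degree $D$ in $z$, and of total degree at most $e$ in the $u_i$. For a partition $\theta$ of $D$, consider the Zariski closure of the set of $c\in k^s$ for which $f(c,z)$ is separable of type $\theta$. The sum of the degrees of its irreducible components is bounded in terms of $s,\gamma,D,e$.
\end{thm}

The function field form of the uniformity conjecture \cite{chm,ca} asks for a bound on the number of rational points of a non-isotrivial curve that depends only on the genus and the field. We obtain a uniform bound for the points at which \emph{one} coordinate has bounded height. There is no condition on the other coordinate, on the bad reduction, or on the Mordell--Weil rank.

\begin{thm}[see Corollary \ref{points}]\label{ipoints}
Let $f(u,z)=0$ be a geometrically integral, non-isotrivial curve of geometric genus at least two over $k(x)$. The number of its $k(x)$-points $(\alpha,\beta)$ with $\deg\alpha\le h$ is bounded in terms of $h$ and the degree of $f$ in $u,z$.
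\end{thm}

We prove nothing over number fields, and Theorem \ref{ipoints} falls short of the uniformity conjecture because its bound depends on $h$. The linear dependence on $e$ in Theorem \ref{imain} is optimal. We do not determine the optimal dependence on $D$; see Example \ref{examples}.

\medskip
\noindent\emph{Sketch of ideas.} Take $K=k(x)$. The equation $f=0$ defines a surface that is fibred over the $u$-line by curves of some genus $g$, each a cover of degree $D$ of the $x$-line. The genus measures the height of $f$ and is not bounded. To a reducible fibre we attach the number $\nu$ of points in which one component meets the others.

As in \cite{vi}, an Euler characteristic count applies. It bounds the sum of the numbers $\nu$ by a constant times $g+D$, so few fibres have $\nu$ comparable to $g+D$. The fibres with small $\nu$ are the real difficulty. Such a fibre carries functions of small degree that vanish identically on some component but not on all. Riemann--Roch shows that, for all but a bounded number of these fibres, one such function extends to the generic fibre. On the generic fibre the functions of small degree generate a proper subfield. The splitting therefore comes from an intermediate cover, and we conclude by induction on $D$.

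The resulting estimate does not involve the genus of the parameter curve. This allows us to pass to several parameters by interpolation.

\medskip
Throughout, $k$ is algebraically closed of characteristic zero and $K$ is finitely generated over $k$. In Sections \ref{s2} and \ref{s3} we may assume $k=\mathbb C$ by the Lefschetz principle.

\medskip
\noindent\textbf{List of constants and invariants:}
$$
\begin{array}{rlcrl}
B(\gamma,D,e): & \text{before Theorem \ref{imain}} &\qquad& w,\ b: & \text{Definition \ref{cover}}\\
N(s,B): & \text{Theorem \ref{several}} && \nu(c): & \text{Definition \ref{split}}
\end{array}
$$

\section{Singular fibres of a cover}\label{s2}

Let $U$ be a smooth connected projective curve of any genus.

\begin{defn}\label{cover}
Let $L$ be a field extension of degree $D$ of $k(U)(x)$. Let $T$ be the minimal resolution of the normalization of $\BP^1\times U$ in $L$, with projections $x:T\to\BP^1$ and $\pi:T\to U$. We write $F_c=\pi^*(c)$, and we denote general fibres of $\pi$ and $x$ by $F$ and $G$. The curve $G$ is smooth but may be disconnected, and $F\cdot G=D$. Put
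$$w=w(L)=K_{T/U}\cdot G .$$
By adjunction, $w$ is the degree of the ramification divisor of $G\to U$.

We call $L$ \emph{regular} if $k(U)$ is algebraically closed in $L$, that is, if $F$ is connected. In that case $g$ denotes the genus of $F$, and we put
$$b=2g-2+2D .$$
\end{defn}

A component of $F_c$ is \emph{dominant} if $x$ is not constant on it. The dominant components correspond to the extensions to $L$ of the valuation $\ord_c$ of $k(U)(x)$, whose residue field is $k(x)$. Their multiplicities are the ramification indices. Since the resolution is minimal,
\begin{equation}\label{minimal}
\text{every $(-1)$-curve in a fibre of $\pi$ is dominant.}
\end{equation}

\emph{Until Theorem \ref{geometric} we assume that $L$ is regular and that $D\ge2$.}

\begin{defn}\label{split}
A point $c\in U$ is \emph{good} for $L$ if $F_c$ has exactly one dominant component, and this component has multiplicity one. Otherwise $c$ is \emph{bad}. It is \emph{split} if $F_c$ has at least two dominant components and all of them have multiplicity one. For a split point, put
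$$\nu(c)=\min_P\ P\cdot(F_c-P),$$
where $P$ runs over the dominant components of $F_c$.
\end{defn}

Put $\lambda=\deg\pi_*\omega_{T/U}$ and $\epsilon(c)=\chi_{\rm top}(F_c)-\chi_{\rm top}(F)$. The degree of a coherent sheaf on $U$ includes the length of its torsion. We use the following standard facts; see \cite[Chapters III and V]{bhpv}, and \cite{fu} for (1).

\begin{thm}\label{facts}
\begin{enumerate}
\item[(1)] Every quotient of $\pi_*\omega_{T/U}$ has non-negative degree.
\item[(2)] If $T_0\to U$ is a relatively minimal fibration of genus $g\ge1$, then $K_{T_0/U}$ is nef.
\item[(3)] We have $\epsilon(c)\ge0$ for every $c$, and $12\lambda=K_{T/U}^2+\sum_c\epsilon(c)$.
\item[(4)] For a line bundle $M$ on $T$,
$$\deg\pi_*M-\deg R^1\pi_*M=\tfrac12M\cdot(M-K_{T/U})+\lambda,$$
and the dual of $R^1\pi_*M$ is $\pi_*(\omega_{T/U}\otimes M^{-1})$.
\end{enumerate}
\end{thm}

The first lemma uses the Harder--Narasimhan filtration in the manner of Xiao \cite{xi}.

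\begin{lem}\label{slope}
For every line bundle $M$ on $T$ we have
$$\deg\pi_*M\le\frac{M\cdot G}{D}\,\rk\pi_*M .$$
In particular $\lambda\le gw/D$.
\end{lem}
\begin{proof}
Assume $\pi_*M\ne0$. Let $E\subset\pi_*M$ be the maximal destabilizing subbundle, and let $\mu$ be its slope. The map $\pi^*E\to M$ is non-zero, so it is non-zero on every component $G'$ of a general $G$. In characteristic zero, the pull-back of $E$ under the finite map $G'\to U$ is semistable. Hence $\mu\,(F\cdot G')\le M\cdot G'$. Summing over $G'$ gives $\mu D\le M\cdot G$. The slope of $\pi_*M$ is at most $\mu$.
\end{proof}

\begin{lem}\label{ksquare}
We have $K_{T/U}^2\ge-2w$.
\end{lem}
\begin{proof}
Contract $(-1)$-curves in fibres, one at a time, to reach a relatively minimal model $\sigma:T\to T_0$. Let $E_1,\dots,E_r$ be the total transforms on $T$ of the contracted curves, and put $m_j=G\cdot E_j$. Each $E_j$ contains a $(-1)$-curve of $T$, and $G$ is nef. So $m_j\ge1$ by \eqref{minimal}. With $G_0=\sigma_*G$ we have
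$$K_{T/U}^2=K_{T_0/U}^2-r,\qquad w=K_{T_0/U}\cdot G_0+\sum m_j,\qquad G_0^2=\sum m_j^2 .$$
If $g\ge1$, Theorem \ref{facts}(2) gives $K_{T_0/U}^2\ge0$ and $r\le w$.

Suppose $g=0$. A singular fibre has canonical degree $-2$, so the multiplicities of its $(-1)$-curves add up to at least $2$. At each step the image of $G$ is nef and has degree $D$ on the fibres. We may therefore choose the contractions so that $m_j\le D/2$ for all $j$. Now $T_0$ is a $\BP^1$-bundle, so $K_{T_0/U}^2=0$ and $G_0\equiv-\frac D2K_{T_0/U}+tF$ for some $t\in\mathbb Q$. It follows that $K_{T_0/U}\cdot G_0=-2t=-G_0^2/D$. Hence
$$w=\sum m_j\Bigl(1-\frac{m_j}{D}\Bigr)\ge\frac r2 ,$$
which proves the lemma.
\end{proof}

\begin{lem}\label{euler}
If $c$ is split, then $\epsilon(c)\ge\frac34\nu(c)$.
\end{lem}
\begin{proof}
Let $P$ be a dominant component. Write $F_c=P+\sum n_iC_i$, and let $C=P+\sum C_i$ be the reduced fibre. If $\mu_y$ denotes the Milnor number of $C$ at $y$, then $\chi_{\rm top}(C)=-C\cdot(C+K_T)+\sum_y\mu_y$. Therefore
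$$\epsilon(c)=K_T\cdot(F_c-C)-C^2+\sum_y\mu_y .$$

We estimate the three terms. The divisor $F_c-C$ is supported on non-dominant components. These have negative self-intersection and are not $(-1)$-curves, so $K_T\cdot(F_c-C)\ge0$.

For any fibre $\sum l_iA_i$ and any rational numbers $t_i$, one has the identity
$$-\Bigl(\sum t_il_iA_i\Bigr)^2=\sum_{i<j}(t_i-t_j)^2\,l_il_j\,A_i\cdot A_j .$$
Apply it with $t_i=1/l_i$, and keep only the terms that involve $P$. This gives
$$-C^2\ge\sum_i\frac{(n_i-1)^2}{n_i}\,P\cdot C_i .$$

At a point $y$ where $P$ meets $C-P$ with multiplicity $I_y\ge1$, we have $\mu_y\ge2I_y-1\ge I_y$. Hence $\sum\mu_y\ge\sum_iP\cdot C_i$.

Since $1+(n-1)^2/n-3n/4=(n-2)^2/(4n)\ge0$, the three estimates give
$$\epsilon(c)\ge\tfrac34\sum_in_i\,P\cdot C_i=\tfrac34\,P\cdot(F_c-P)\ge\tfrac34\nu(c).$$
\end{proof}

\begin{prop}\label{budget}
We have $\displaystyle\sum_{c\ \rm split}\nu(c)\le\frac{8bw}{D}$.
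\end{prop}
\begin{proof}
By Theorem \ref{facts}(3) and Lemmas \ref{slope} and \ref{ksquare},
$$\sum_c\epsilon(c)\le(12g+2D)\,\frac wD\le\frac{6bw}{D},$$
where the last step uses $D\ge2$. Now apply Lemma \ref{euler}.
\end{proof}

\section{Descent of reducible fibres}\label{s3}

The bound of Proposition \ref{budget} still involves $b$, which plays the role of the height. To remove it we study the split fibres with small $\nu(c)$.

For an integer $a\ge0$, put $M_a=\oo_T(a\,x^*(\infty))$. Let $V_a\subset L$ be the space of sections of $M_a$ on the generic fibre of $\pi$. Let $L_a$ be the subfield of $L$ generated by $V_a$ over $k(U)(x)$; it is again regular. Finally, let $\tau_a(c)$ be the length at $c$ of the torsion subsheaf of $R^1\pi_*M_a$.

\begin{lem}\label{torsion}
We have $\sum_c\tau_a(c)\le aw/2$.
\end{lem}
\begin{proof}
We have $M_a^2=0$ and $M_a\cdot K_{T/U}=aw$. So Theorem \ref{facts}(4) gives
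$$\sum_c\tau_a(c)=\frac{aw}{2}+\deg\pi_*M_a+\Bigl(\deg\pi_*(\omega_{T/U}\otimes M_a^{-1})-\lambda\Bigr).$$
Since $M_a\cdot G=0$, Lemma \ref{slope} shows that $\deg\pi_*M_a\le0$. The sheaf $\pi_*(\omega_{T/U}\otimes M_a^{-1})$ is a subsheaf of $\pi_*\omega_{T/U}$, so the last bracket is at most $0$ by Theorem \ref{facts}(1).
\end{proof}

The next lemma is the usual Castelnuovo-type bound for the genus in terms of a primitive element.

\begin{lem}\label{subfield}
If $aD(D-1)<b$, then $L_a\ne L$.
\end{lem}
\begin{proof}
Suppose $L_a=L$. The extension $L/k(U)(x)$ has finitely many intermediate fields, and $V_a$ is a vector space over the infinite field $k(U)$. So some $y\in V_a$ is a primitive element. Let $F_\eta$ be the generic fibre of $\pi$. The powers $1,y,\dots,y^{D-1}$ define an injection
$$\bigoplus_{i=0}^{D-1}\oo(-ia)\longrightarrow x_*\oo_{F_\eta}$$
of vector bundles of rank $D$ on $\BP^1_{k(U)}$. The source has degree $-aD(D-1)/2$, and the target has degree $1-g-D=-b/2$. Hence $b\le aD(D-1)$.
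\end{proof}

\begin{lem}\label{jump}
Suppose that $c$ is split for $L$, and that $\ord_c$ has only one extension to $L_a$. Then $\tau_a(c)\ge a+1-\nu(c)$.
\end{lem}
\begin{proof}
Let $t$ be a local parameter at $c$. The cokernel of the restriction map
$$\rho:(\pi_*M_a)_c\longrightarrow H^0(F_c,M_a)$$
is isomorphic to the kernel of multiplication by $t$ on $(R^1\pi_*M_a)_c$. Its dimension is thus at most $\tau_a(c)$.

Choose a dominant component $P$ with $P\cdot Q=\nu(c)$, where $Q=F_c-P$. Let $P'$ be another dominant component. Let $H\subset H^0(\BP^1,\oo(a))$ be the space of sections whose pull-back vanishes on the scheme $P\cap Q$. This scheme has length $\nu(c)$, so $\dim H\ge a+1-\nu(c)$. The exact sequence
$$0\to\oo_P(-Q)\to\oo_{F_c}\to\oo_Q\to0$$
gives injections
$$H\hookrightarrow H^0\bigl(P,M_a(-Q)\bigr)\hookrightarrow H^0(F_c,M_a).$$
The image of a non-zero element of $H$ is non-zero at the generic point of $P$, and it vanishes identically on $P'$.

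Suppose that such an image equals $\rho(y)$. Then $y\in V_a\subset L_a$. Neither $P$ nor $P'$ is a component of $x^*(\infty)$, so $\ord_P(y)=0$ and $\ord_{P'}(y)>0$. Thus $\ord_P$ and $\ord_{P'}$ induce different extensions of $\ord_c$ to $L_a$, contrary to the hypothesis. Hence $H$ injects into the cokernel of $\rho$.
\end{proof}

We can now prove the geometric form of the main result.

\begin{thm}\label{geometric}
A regular extension $L$ of $k(U)(x)$ of degree $D\ge1$ has at most $22Dw$ bad points.
\end{thm}
\begin{proof}
We use induction on $D$. For $D=1$ there are no bad points. Let $D\ge2$, so that $b>0$. Choose the integer $a\ge0$ with
$$a<\frac{b}{D(D-1)}\le a+1 .$$
By Lemma \ref{subfield}, $[L:L_a]\ge2$. So $L_a$ has degree at most $D/2$ over $k(U)(x)$. The Riemann--Hurwitz formula for the general fibres of $x$ gives $w(L_a)\le w/[L:L_a]\le w/2$. Every bad point $c$ for $L$ belongs to one of four classes.

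(i) \emph{A dominant component of $F_c$ is multiple.} Then $G\to U$ is ramified over $c$. There are at most $w$ such points.

(ii) \emph{The point $c$ is bad for $L_a$.} By induction there are at most $\frac{22}{4}Dw$ such points.

(iii) \emph{The point $c$ is split and $\nu(c)>(a+1)/2$.} By Proposition \ref{budget}, the number of such points is at most
$$\frac{16\,bw}{D(a+1)}\le16(D-1)w .$$

(iv) \emph{The point $c$ is split, it is good for $L_a$, and $\nu(c)\le(a+1)/2$.} Lemma \ref{jump} gives $\tau_a(c)\ge(a+1)/2$. By Lemma \ref{torsion} there are at most $w$ such points.

The total is at most $2w+\frac{11}{2}Dw+16(D-1)w\le22Dw$.
\end{proof}

\begin{cor}\label{nonregular}
Let $L$ be any extension of $k(U)(x)$ of degree $D$. Let $\delta$ be the degree over $k(U)$ of the algebraic closure of $k(U)$ in $L$. For all but at most $22Dw$ points $c\in U$, the valuation $\ord_c$ has exactly $\delta$ extensions to $L$, each of residue degree $D/\delta$.
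\end{cor}
\begin{proof}
Let $T\to U'\to U$ be the Stein factorization. Let $r$ and $w'$ be the degrees of the ramification divisors of $U'\to U$ and $G\to U'$. Then $w=w'+(D/\delta)r$, and $L$ is regular of degree $D/\delta$ over $k(U')(x)$. The conclusion holds at $c$ unless $U'\to U$ is ramified over $c$ or some point of $U'$ over $c$ is bad. This excludes at most $r+22(D/\delta)w'\le22Dw$ points.
\end{proof}

\section{Uniform specialization theorems}

Fix $f\in K[u_1,\dots,u_s,z]$, separable of degree $D\ge1$ in $z$ and of total degree at most $e$ in the $u_i$, where $e\ge1$. Let $\Delta\in K[u_1,\dots,u_s]$ be the resultant of $f$ and $\partial f/\partial z$ with respect to $z$. It is non-zero and has degree at most $(2D-1)e$. The set
$$\Omega=\{c\in k^s:\Delta(c)\ne0\}$$
is dense and open in $\A^s$. It consists of those $c$ for which $f(c,z)$ is separable of degree $D$. By the type of a point $c\in\Omega$ we mean the type of $f(c,z)$ over $K$.

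Let $V\subset\BP^s$ be an irreducible subvariety that meets $\Omega$. The qualitative Bertini--Noether theorem \cite[\S9.7]{ega} says that the type is constant on a dense open subset of $V\cap\Omega$. Its value there is the type of $f$ over $K\cdot\overline{k(V)}$, the fraction field of $K\otimes_k\overline{k(V)}$. We denote this type by $\theta_V$, and we put
$$\Sigma_V=\{c\in V\cap\Omega:\text{the type of $c$ is not }\theta_V\}.$$

\begin{prop}\label{curves}
If $C\subset\BP^s$ is an irreducible curve that meets $\Omega$, then
$$|\Sigma_C|\le44\gamma^2D(D-1)\,e\deg C .$$
\end{prop}
\begin{proof}
It suffices to show that the points of $C\cap\Omega$ all have the same type, with at most this many exceptions. If $K=k$ there is nothing to prove.

\emph{Transcendence degree one.} Write $K=k(\Gamma)$ for a smooth projective curve $\Gamma$, and choose $x:\Gamma\to\BP^1$ of degree $\gamma$. Let $U$ be the normalization of $C$. We have
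$$k(\Gamma\times U)[z]/(f)=L_1\times\dots\times L_m ,$$
where each $L_j$ is a field of degree at most $\gamma D$ over $k(U)(x)$.

Let $c\in U$ map into $\Omega$, and let $R$ be the local ring of $\Gamma\times U$ along $\Gamma\times\{c\}$. It is the valuation ring of the unique extension of $\ord_c$ to $k(\Gamma\times U)$, and its residue field is $K$. The leading coefficient and the discriminant of $f$ are units in $R$, so $R[z]/(f)$ is finite \'etale over $R$. Hence the extensions of $\ord_c$ to the fields $L_j$ correspond to the irreducible factors of $f(c,z)$. A factor of degree $l$ gives residue degree $\gamma l$ over $k(x)$. By Corollary \ref{nonregular}, the type is constant outside a set of at most $22\gamma D\sum_jw(L_j)$ points.

It remains to bound $\sum_jw(L_j)$. Take a general point of $\BP^1$, with preimages $\xi_1,\dots,\xi_\gamma\in\Gamma$. Evaluating the coefficients of $f$ at $\xi_i$ gives a binary form of degree $D$, whose coefficients are sections of a line bundle of degree $e\deg C$ on $U$. This form defines a cover of $U$. The ramification degree of the normalized cover is at most the number of zeros of the discriminant, which is $(2D-2)e\deg C$. These $\gamma$ normalized covers together form the general fibres of $x$ for $L_1,\dots,L_m$. Therefore
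$$\sum_jw(L_j)\le\gamma(2D-2)\,e\deg C,$$
and the required bound follows.

\emph{Transcendence degree $n\ge2$.} Write $K$ as an extension of degree $\gamma$ of $k(\BP^n)$. Let $k'$ be an algebraic closure of the function field of the Grassmannian of lines in $\BP^n$, and let $\ell\subset\BP^n_{k'}$ be the generic line. Then $k(\BP^n)\subset k'(\ell)$. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{jo}, the algebra $E\otimes_{k(\BP^n)}k'(\ell)$ is a field for every finite extension $E$ of $k(\BP^n)$.

In particular $K'=K\otimes_{k(\BP^n)}k'(\ell)$ is the function field of a curve over $k'$ of gonality at most $\gamma$. Moreover, irreducible polynomials in $K[z]$ remain irreducible over $K'$. So replacing $(k,K)$ by $(k',K')$ does not change the type of any $k$-point, and the first case applies.
\end{proof}

\begin{thm}\label{main}
Let $s=1$. For all but at most $B(\gamma,D,e)$ constants $c\in k$, the polynomial $f(c,z)$ is separable of degree $D$, and its type over $K$ is the type of $f$ over $K\cdot\overline{k(u)}$.
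\end{thm}
\begin{proof}
Apply Proposition \ref{curves} to $C=\BP^1$, and add the at most $(2D-1)e$ zeros of $\Delta$.
\end{proof}

In particular, if $f(c,z)$ has a root in $K$ for more than $B(\gamma,D,e)$ constants $c$, then $f$ has a root in $K\cdot\overline{k(u)}$. This is the statement of B\"uchi type for an arbitrary equation.

\begin{cor}\label{pencil}
Theorem \ref{ipencil} holds.
\end{cor}
\begin{proof}
We may assume that $f=p-uq$ involves $z$. Take $K=k(x_1,\dots,x_n)$. By Gauss's lemma, $f(c,z)$ is irreducible over $K$ for general $c$; in particular $f$ is separable in $z$. Now apply Theorem \ref{main} with $\gamma=e=1$.
\end{proof}

\begin{exam}\label{examples}
(1) Factors that do not involve $z$ must be excluded in Theorem \ref{ipencil}. If $p=A(x)z+x$ and $q=1$, then $x-c$ divides $p-cq$ for every root $c$ of $A$.

(2) Some dependence on $K$ is needed in Theorem \ref{main}. The polynomial $z^2-(x-u)$ has $m$ exceptional values over $k(x)(\sqrt{x-1},\dots,\sqrt{x-m})$.

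(3) The theorem fails in positive characteristic, by the known counterexample to B\"uchi's problem \cite{ppv}. Let $q$ be a power of an odd characteristic, and let $f=z^2-(u+x)(u+x^q)$. This polynomial is irreducible over $\overline{k(u)}(x)$. However, $f(c,z)=z^2-(c+x)^{q+1}$ is reducible for all $c\in\mathbb F_q$.

(4) Ruppert \cite{ru} constructed pencils of plane curves of degree $D>2$ with $3(D-1)$ reducible members; see also \cite{su}. Choose general coordinates, and replace the parameter by a general polynomial of degree $e$ in $u$. This shows that for $K=k(x)$ the optimal bound in Theorem \ref{main} lies between $3(D-1)e$ and $44D^2e$.
\end{exam}

We turn to several parameters. The bound of Proposition \ref{curves} is linear in $\deg C$ whatever the genus of $C$, and the next lemma exploits this.

\begin{lem}\label{interpolation}
Let $r,m\ge1$ be integers, let $Z\subsetneq\BP^r$ be closed, and let $\Sigma\subset Z$ be a set of points. Suppose that every irreducible curve $C\not\subset Z$ contains at most $m\deg C$ points of $\Sigma$. Then $\Sigma$ lies on a hypersurface of degree $r!\,m$.
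\end{lem}
\begin{proof}
Put $t=r!\,m$, and suppose that no form of degree $t$ vanishes on $\Sigma$. Then there is a subset $\Sigma_0\subset\Sigma$ of $\binom{t+r}{r}$ points that impose independent conditions on forms of degree $t$. Its ideal sheaf is $(t+1)$-regular, so $\Sigma_0$ is cut out by forms of degree $t+1$.

The intersection of $r-1$ general such forms is a curve through $\Sigma_0$ of degree at most $(t+1)^{r-1}$. (For $r=1$ it is $\BP^1$ itself.) Since $\dim Z\le r-1$, this curve meets $Z$ in a finite set. Applying the hypothesis to its components, we get
$$\frac{(t+1)^r}{r!}\le\binom{t+r}{r}\le m(t+1)^{r-1}.$$
Thus $t+1\le r!\,m$, a contradiction.
\end{proof}

\begin{thm}\label{several}
Put $B=B(\gamma,D,e)$. Define $N_s=1$ and $N_{r-1}=r!\,BN_r^2$ for $1\le r\le s$, and let $N(s,B)=N_0+\dots+N_s$. There is a finite set $\mathcal V$ of irreducible subvarieties of $\BP^s$, all meeting $\Omega$, with the following properties.
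\begin{enumerate}
\item[(1)] $\sum_{V\in\mathcal V}\deg V\le N(s,B)$.
\item[(2)] Every $c\in\Omega$ lies on some $V\in\mathcal V$ such that $\theta_V$ is the type of $c$.
\end{enumerate}
In particular, the closure in $\BP^s$ of the set of points of type $\theta$ is the union of those $V\in\mathcal V$ with $\theta_V=\theta$.
\end{thm}
\begin{proof}
Let $V$ be an irreducible subvariety of dimension $r\ge1$ that meets $\Omega$. We first show that $\Sigma_V$ is contained in a union of $(r-1)$-dimensional subvarieties of total degree at most $r!\,B(\deg V)^2$.

Choose a finite linear projection $\phi:V\to\BP^r$. Let $Z$ be the closure of $\phi(\Sigma_V)\cup\phi(V\setminus\Omega)$; it is a proper closed subset. Let $C\not\subset Z$ be an irreducible curve. Since $\BP^r$ is normal, every component $C'$ of $\phi^{-1}(C)$ dominates $C$, and the fibres of $\phi$ have at most $\deg V$ points. So the degrees of the curves $C'$ add up to at most $\deg V\cdot\deg C$.

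A general point of $C'$ lies in $\Omega\setminus\Sigma_V$. Hence $\theta_{C'}=\theta_V$ and $\Sigma_V\cap C'=\Sigma_{C'}$. By Proposition \ref{curves}, the curve $C$ contains at most $B\deg V\cdot\deg C$ points of $\phi(\Sigma_V)$. Lemma \ref{interpolation} now gives a hypersurface of degree $r!\,B\deg V$ in $\BP^r$ that contains $\phi(\Sigma_V)$. Its preimage in $V$ is the required union.

Start with $\mathcal V_s=\{\BP^s\}$. Given $\mathcal V_r$, apply this construction to each of its members, and let $\mathcal V_{r-1}$ consist of the resulting subvarieties that meet $\Omega$. By descending induction, the total degree of $\mathcal V_r$ is at most $N_r$. So $\mathcal V=\bigcup_r\mathcal V_r$ satisfies (1). Given $c\in\Omega$, take a member $V\in\mathcal V$ of least dimension that contains $c$. Then $c\notin\Sigma_V$, which proves (2).
\end{proof}

\begin{cor}\label{points}
Let $f\in K[u,z]$ be separable of degree $D\ge1$ in $z$ and of degree at most $e$ in $u$. Assume that $f$ has finitely many zeros in $K^2$. Let $W\subset K$ be a $k$-subspace of finite dimension $s\ge1$. Then $f$ has at most
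$$D\bigl(N(2s,B(\gamma,D,e))+2De\bigr)$$
zeros $(\alpha,\beta)\in K^2$ for which $\alpha$ is a quotient of two elements of $W$.
\end{cor}
\begin{proof}
Identify $\A^{2s}$ with the space of pairs $(\alpha_1,\alpha_2)\in W^2$. Apply Theorem \ref{several} to the polynomial $\alpha_2^e\,f(\alpha_1/\alpha_2,z)$.

Let $V\in\mathcal V$ be such that $\theta_V$ has a part equal to $1$ and $\alpha_2$ does not vanish identically on $V\cap\Omega$. At a general point of $V$, the quotient $\alpha_1/\alpha_2$ is the first coordinate of a zero of $f$. There are finitely many such values $\alpha$, and each equation $\alpha_1=\alpha\alpha_2$ defines a linear subspace of $\A^{2s}$. Since $V$ is irreducible, $\alpha_1/\alpha_2$ takes a single value on the part of $V\cap\Omega$ where $\alpha_2\ne0$.

By Theorem \ref{several}(2), every $\alpha$ as in the statement is either one of these at most $N(2s,B(\gamma,D,e))$ values, or one of the at most $(2D-1)e$ roots of the resultant of $f$ and $\partial f/\partial z$. For each $\alpha$ the polynomial $f(\alpha,z)$ is non-zero, because $f$ has finitely many zeros. So it has at most $D$ roots $\beta$.
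\end{proof}

A non-isotrivial curve of genus at least two over $k(x)$ has finitely many rational points, by the theorem of Manin and Grauert \cite{ma,gr}. Theorem \ref{ipoints} follows from Corollary \ref{points} by taking for $W$ the polynomials of degree at most $h$.

\end{document}
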